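\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\wdim}{wdim}
\DeclareMathOperator{\gd}{gl\,dim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ux}{\underline x}
\newcommand{\lt}{\otimes^{\mathbf L}}
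\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Homological dimensions of absolute integral closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R^+$ be the absolute integral closure of a complete Noetherian local domain $R$ of dimension $d\ge2$. In residue prime characteristic we show that the residue field of $R^+$ has projective dimension exactly $d+1$. In equicharacteristic zero this dimension is larger, and it can be infinite, which answers a question of Asgharzadeh. In characteristic $p$ the weak dimension of $R^+$ is $2d-1$, provided that the residue field is not algebraic over $\mathbb F_p$. In characteristic zero it is infinite as soon as $d\ge3$. For $d\geq3$, the global dimension of $R^+$ is finite if and only if $R$ has prime characteristic and $|R|<\aleph_\omega$.
\end{abstract}

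\maketitle

\section{Introduction}

Let $R$ be a domain. The elements of an algebraic closure of $\Frac R$ that are integral over $R$ form a ring $R^+$, the absolute integral closure of $R$. If $R$ is local and Henselian, then $R^+$ is quasi-local \cite{Ar}, and we write $\fm_{R^+}$ for its maximal ideal.

Assume also that $R$ is Noetherian of dimension $d$. In residue prime characteristic, $R^+$ resembles a regular ring. The flat dimension of its residue field is at most $d$, see Aberbach and Hochster \cite{AH}. Asgharzadeh \cite[Theorem 1.1]{As1} proved that the projective dimension of the residue field is at most $2d$, and that $\gd R^+=2$ when $R$ is complete and $d=1$. He asked whether the residue field has finite projective dimension when $R$ is complete of equicharacteristic zero \cite[Question 9.1]{As1}. Our first result replaces his bound by the exact value, and answers his question in the negative.

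\begin{theorem}\label{main}
Let $R$ be a Noetherian Henselian local domain of dimension $d\ge1$.
\begin{enumerate}
\item[i)] If $R$ has residue prime characteristic, then
$$\pd_{R^+}(R^+/\fm_{R^+})=d+1,$$
and there is a resolution of this length by countably generated free modules.
\item[ii)] If $R$ is complete of equicharacteristic zero, $d\ge2$ and $|R|\ge\aleph_n$, then
$$\pd_{R^+}(R^+/\fm_{R^+})\ge d+n+1.$$
In particular, this dimension is at least $d+2$, and it is infinite if $|R|\ge\aleph_\omega$.
\end{enumerate}
\end{theorem}

We next consider all $R^+$-modules when $d\ge2$. For complete $R$ of prime characteristic, the work of Bhatt and Scholze on perfect rings \cite[\S11]{BS1} leads to the bound $\wdim R^+\le2d$ for the weak dimension, see \cite{As2}. We lower this bound to the optimal one, and show that it has no analogue in characteristic zero when $d\geq 3$.

\begin{theorem}\label{global}
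Let $R$ be a complete Noetherian local domain of dimension $d\ge2$ with residue field $k$.
\begin{enumerate}
\item[i)] If $\Char R=p$, then $2d-2\le\wdim R^+\le2d-1$. If moreover $k$ is not algebraic over $\mathbb F_p$, then $\wdim R^+=2d-1$.
\item[ii)] If $\Char R=0$ and $d\ge3$, then $\wdim R^+=\infty$, whatever the characteristic of $k$. The same holds if $d=2$ and $k$ is an extension of $\mathbb Q$ of infinite transcendence degree.
\item[iii)] If $R$ has mixed characteristic and $d=2$, then $\wdim R^+\le4$.
\item[iv)] If $|R|\ge\aleph_n$, then $\gd R^+\ge n+1$. Moreover, $\gd R^+<\infty$ if and only if $\wdim R^+<\infty$ and $|R|<\aleph_\omega$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $R$ be a complete Noetherian local domain of dimension at least three. Then $\gd R^+<\infty$ if and only if $R$ has prime characteristic and $|R|<\aleph_\omega$.
\end{corollary}

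The proofs build on several earlier ideas. The inductions on cardinals follow Osofsky's method \cite{O1,O2}. The upper bounds combine the Tor-independence of perfect rings \cite{BS1} with reduction to the diagonal. The relevance of divisor classes of infinite order to $R^+$ goes back to \cite{AH}, and Patankar \cite{Pa} used splitting by the trace to show that $R^+$ is not coherent in equicharacteristic zero.

All rings are commutative with identity. Section 2 collects the results that we quote and two lemmas on perfect rings. Theorem \ref{main} is proved in Section 3. Sections 4 and 5 treat the weak dimension in prime characteristic and in characteristic zero. Section 6 finishes the proof of Theorem \ref{global}. Section 7 lists the cases that we do not settle.

\section{Preliminaries}

The maximal ideal and the residue field of a quasi-local ring $B$ are denoted by $\fm_B$ and $k_B$. The letter $q$ stands for a power of the prime $p$. We write $K(\ux)$ for the homological Koszul complex on a sequence $\ux$. By Cohen's theorem, a complete local domain $R$ is module-finite over a power series ring $P$ over a field or a Cohen ring, and then $R^+=P^+$.

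\textbf{2.A. Known results.}

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item[i)] $\Tor$ commutes with filtered colimits of rings and modules. Hence $\wdim(\varinjlim A_i)\le\sup\wdim A_i$.
\item[ii)] If $A\to A'$ is faithfully flat, then $\wdim A\le\wdim A'$.
\item[iii)] (\cite[Corollary 2.47]{O1}) If every ideal of $A$ is generated by $\aleph_n$ elements, then $\gd A\le\wdim A+n+1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{known}
Let $T$ be a Noetherian local ring with a system of parameters $\ux=x_1,\dots,x_d$.
\begin{enumerate}
\item[i)] (Canonical element theorem; \cite{Ho}, \cite{An}) Let $G$ be a free resolution of $k_T$. Every chain map $K(\ux)\to G$ that lifts $T/\ux T\to k_T$ is nonzero in degree $d$.
\item[ii)] (\cite{HH}) If $T$ is a complete domain of characteristic $p$, then $\ux$ is a regular sequence on $T^+$.
\item[iii)] (Hartshorne--Lichtenbaum; \cite[8.2.1]{BrS}) If $T$ is a complete domain and $\dim T/\fa>0$, then $H^i_\fa(N)=0$ for all $i\ge d$ and all $T$-modules $N$.
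\end{enumerate}
\end{lemma}

Let $S$ be a normal domain containing $\mathbb Q$, with fraction field $L$. For $a$ in a finite extension $L'$ of $L$, put $\tr_S(a):=[L':L]^{-1}\operatorname{Tr}_{L'/L}(a)$. This does not depend on $L'$, and it restricts to an $S$-linear retraction $S^+\to S$.

\textbf{2.B. Perfect rings.} The perfection of a ring $S$ of characteristic $p$ is denoted by $S_\infty$. If the elements of $\ux=x_1,\dots,x_r$ have compatible $p$-power roots, we put
$$K_\infty(\ux):=\varinjlim_q K(\ux^{1/q}).$$
The transition maps are the identity in degree zero, and they multiply the $i$-th exterior generator by $x_i^{1/q-1/pq}$. This is a complex of flat modules of length $r$. The next lemma is known, see \cite{AH} and \cite[Lemma 3.16]{BS1}.

\begin{lemma}\label{kos}
Let $A$ be a perfect ring, or let $A=R^+$ in mixed characteristic with $x_1=p$. Then $K_\infty(\ux)$ is a flat resolution of $A/\sqrt{\ux A}$. If $A\to A'$ is a map of perfect rings and $\fa\subseteq A$ is a radical ideal, then $A/\fa\lt_AA'\simeq A'/\sqrt{\fa A'}$.
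\end{lemma}

\begin{proof}
Since $A$ is reduced, $ax_1^{1/q}=0$ implies $ax_1^{1/pq}=0$. So the differential of $K_\infty(x_1)$ is injective. Its cokernel is the perfect ring $A/\sqrt{x_1A}$, and the first claim follows by induction on $r$. As $K_\infty(\ux)$ commutes with base change, the second claim holds for $\fa=\sqrt{\ux A}$. Every radical ideal is a directed union of such ideals.
\end{proof}

\begin{lemma}\label{cd}
Let $\fa$ be an ideal of a Noetherian ring $Q$ of characteristic $p$. If the functor $H^i_\fa(-)$ is zero, then so is $\Tor_i^{Q_\infty}(Q_\infty/\sqrt{\fa Q_\infty},-)$.
\end{lemma}

\begin{proof}
Let $\ux$ generate $\fa$, and put $N:=\coker(K_{i+1}(\ux)\to K_i(\ux))$. The projection $K_i(\ux)\to N$ is a cocycle of $\Hom(K(\ux),N)$. Its class vanishes in $H^i_\fa(N)=\varinjlim H^i(\Hom(K(\ux^q),N))$. Hence, for some $q$, the natural map $\phi:K(\ux^q)\to K(\ux)$ satisfies
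$$\phi_i=h\partial+\partial h'$$
for suitable matrices $h,h'$ over $Q$. Apply the $e$-th power of the inverse Frobenius of $Q_\infty$ to this identity. We find that $K(\ux^{q/p^e})\to K(\ux^{1/p^e})$ induces zero on $H_i(-\otimes L)$, for all $e$ and all $Q_\infty$-modules $L$. Thus $H_i(K_\infty(\ux)\otimes L)=0$, and Lemma \ref{kos} applies.
\end{proof}

\section{Projective dimension of the residue field}

Both lower bounds in Theorem \ref{main} start from the following lemma.

\begin{lemma}\label{socle}
Let $R$ be a Noetherian local ring with a system of parameters $\ux=x_1,\dots,x_d$, where $d\ge1$. Let $B$ be a quasi-local integral extension of $R$, and let $\Sigma$ be the annihilator of $\fm_B$ in $B/\ux B$. If $\Tor^B_d(k_B,\Sigma)=0$, then $\pd_Bk_B\ge d+1$.
\end{lemma}

\begin{proof}
Suppose not. Projective $B$-modules are free, so $k_B$ has a free resolution $F$ with $F_0=B$ and $F_i=0$ for $i>d$. Lift $B/\ux B\to k_B$ to a chain map $\phi:K(\ux)\to F$, and let $u\in F_d$ be the image of the generator of $K_d(\ux)$. The class $\bar u\in F_d/\ux F_d$ is a cycle. The module of $d$-cycles of $F/\ux F$ is $\Tor_d^B(k_B,B/\ux B)$, which is killed by $\fm_B$. So $\bar u$ is a $d$-cycle of the subcomplex $F\otimes\Sigma$, and the hypothesis gives $\bar u=0$.

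Write $u=\sum x_iu_i$. Up to sign, the $u_i$ define a map $h:K_{d-1}(\ux)\to F_d$ with $h\partial=\phi_d$. After changing $\phi$ by this homotopy, we have $\phi_d=0$.

The image of $\phi$ lies in a subcomplex $F'$ of $F$ spanned by finitely many basis elements. Both $F'$ and $\phi$ are defined over a module-finite $R$-subalgebra $T$ of $B$, which is local. The resulting free complex over $T$ is augmented to $k_T$, so it maps to a free resolution $G$ of $k_T$. The composite $K(\ux)\to G$ is zero in degree $d$, contrary to Lemma \ref{known} i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
Put $A:=R^+$. Choose a system of parameters $\ux$, with $x_1=p$ in mixed characteristic. By Lemma \ref{kos}, $K_\infty(\ux)$ resolves $k_A$. If $s$ denotes the transition maps, there is an exact sequence of complexes
$$0\to\bigoplus_qK(\ux^{1/q})\xrightarrow{1-s}\bigoplus_qK(\ux^{1/q})\to K_\infty(\ux)\to0.$$
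So the cone of $1-s$ is a resolution of $k_A$ of length $d+1$ by countably generated free modules.

In positive degrees the transition maps vanish modulo $\fm_A$. Hence $\Tor_i^A(k_A,k_A)=0$ for $i>0$. Since $\Sigma$ is a $k_A$-vector space, Lemma \ref{socle} gives $\pd_Ak_A\ge d+1$.
\end{proof}

For the rest of this section, let $P:=k[[x_1,\dots,x_d]]$ with $\Char k=0$ and $d\ge2$, and put $K:=\Frac P$. For a field $L$ between $K$ and $\Frac P^+$, let $A_L$ be the integral closure of $P$ in $L$. It is quasi-local, and we denote its residue field by $k_L$. If $[L:K]$ is finite, then $A_L$ is a finite $P$-module. The set
$$\Lambda:=\{x_1-\varphi:\varphi\in x_2k[[x_2]]\}$$
consists of $|P|$ pairwise nonassociate prime elements of $P$. We fix a square root of each of them.

\begin{lemma}\label{split}
The map $A_L\to P^+$, $b\mapsto b\sqrt f$, is a split injection of $A_L$-modules for all $f\in\Lambda$ outside an exceptional set. This set is finite if $[L:K]$ is finite, and has cardinality at most $[L:K]$ otherwise.
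\end{lemma}

\begin{proof}
A finite extension of $K$ is ramified at only finitely many height one primes of $P$. So it suffices to treat an $f$ that is unramified in every finite subextension of $L$. Then $\sqrt f\notin L$. Suppose that $u+v\sqrt f$ is integral over $P$, with $u,v\in L$. Then $u$ and $v^2f$ lie in $A_L$. Since $f$ has order at most one at each height one prime of $A_{K(v)}$, we get $v\in A_L$. Therefore $A_{L(\sqrt f)}=A_L\oplus A_L\sqrt f$. The normalized trace retracts $P^+$ onto this ring.
\end{proof}

\begin{proposition}\label{card}
If $L$ contains $\sqrt f$ for at least $\aleph_n$ elements $f\in\Lambda$, then $\pd_{A_L}k_L\ge d+n+1$.
\end{proposition}

\begin{proof}
We use induction on $n$. Let $n=0$ and $b\in A_L\setminus\ux A_L$. By Lemma \ref{split}, there are $\sqrt f\in L$ and an $A_{K(b)}$-linear map $P^+\to A_{K(b)}$ sending $\sqrt f$ to $1$. Applying this map, we see that $b\sqrt f\notin\ux A_L$. So $A_L/\ux A_L$ has zero socle, and Lemma \ref{socle} applies.

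Let $n\ge1$, and suppose that $m:=\pd_{A_L}k_L$ is finite. Choose a free resolution $F$ of length $m$ with $F_0=A_L$, and fix bases of its terms. We construct a field $K\subseteq L'\subseteq L$ and subsets of these bases such that:
\begin{enumerate}
\item[a)] $[L':K]\le\aleph_{n-1}$, and $L'$ contains $\aleph_{n-1}$ of the elements $\sqrt f$;
\item[b)] the $A_{L'}$-spans of the chosen subsets form a subcomplex $F'$ of $F$ that resolves $k_{L'}$.
\end{enumerate}
Start with a field satisfying a) and with the basis of $F_0$. Suppose that we have a field satisfying a) and at most $\aleph_{n-1}$ basis elements. The corresponding spans are $\aleph_{n-1}$-generated modules over the Noetherian ring $P$. The same is therefore true of their submodules of cycles in the augmented complex. So we can enlarge the field and the subsets, within the same cardinality, so that the new spans contain the boundaries of all old elements, and preimages of all old cycles. Repeat this step countably many times and take the union. This gives $L'$ and $F'$.

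For every $A_L$-module $N$, restriction $\Hom_{A_L}(F,N)\to\Hom_{A_{L'}}(F',N)$ is surjective and $A_L$-linear. Both complexes end in degree $m$, so
$$\Ext^m_{A_L}(k_L,N)\longrightarrow\Ext^m_{A_{L'}}(k_{L'},N)$$
is surjective. Thus the maximal ideal of $A_L$, acting through $N$, kills the target.

By a) and Lemma \ref{split}, there is $\sqrt f\in L$ such that $A_{L'}\to A_L$, $b\mapsto b\sqrt f$, splits. Let $N'$ be any $A_{L'}$-module, and put $N:=N'\otimes_{A_{L'}}A_L$. The split injection $z\mapsto z\otimes\sqrt f$ induces an injection
$$\Ext^m_{A_{L'}}(k_{L'},N')\longrightarrow\Ext^m_{A_{L'}}(k_{L'},N).$$
Its image consists of multiples of $\sqrt f$, so it is zero. Hence $\pd_{A_{L'}}k_{L'}\le m-1$. By induction, $m-1\ge d+n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
Write $R^+=P^+$ and apply Proposition \ref{card} to $L=\Frac R^+$. Note that $|\Lambda|=|R|\ge\aleph_1$.
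\end{proof}

\section{Weak dimension of $R^+$ in prime characteristic}

We begin with the upper bound. The following result also improves, for the rings in question, the bound $\gd S_\infty\le2d+1$ of \cite{BS1} and \cite{As2}.

\begin{proposition}\label{perf}
Let $S$ be a complete local domain of characteristic $p$ and dimension $d\ge1$, with algebraically closed residue field $k$. Then $\wdim S_\infty\le2d-1$ and $\gd S_\infty\le2d$.
\end{proposition}

\begin{proof}
The complete local ring $Q:=S\widehat\otimes_kS$ has dimension $2d$. It is a domain by Chevalley's theorem \cite[7.5.7]{EGA}. Apply Lemma \ref{known} iii) and Lemma \ref{cd} to the kernel of the multiplication $Q\to S$. This gives $\fd_{Q_\infty}S_\infty\le2d-1$.

Let $M,N$ be finite $S$-modules. Through the first factor, $S\widehat\otimes_kN$ is a product of copies of $S$, hence flat. Therefore
$$M\widehat\otimes_kN\simeq(M\lt_SQ)\lt_Q(Q\lt_SN),$$
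and there are natural isomorphisms $\Tor_i^S(M,N)\cong\Tor_i^Q(S,M\widehat\otimes_kN)$.

The same holds over $S^{1/q}$, and $S^{1/q}\widehat\otimes_kS^{1/q}=Q^{1/q}$ because $k$ is perfect. Finitely presented $S_\infty$-modules $M,N$ are obtained by base change from compatible finite $S^{1/q}$-modules $M_q,N_q$ for $q\gg0$. Passing to the colimit, we get
$$\Tor_i^{S_\infty}(M,N)\cong\Tor_i^{Q_\infty}\bigl(S_\infty,\varinjlim M_q\widehat\otimes_kN_q\bigr)=0\qquad(i\ge2d).$$
This proves the first bound. The ideals of $S_\infty=\bigcup S^{1/q}$ are countably generated, so Lemma \ref{basic} iii) gives the second.
\end{proof}

\begin{lemma}\label{coef}
Let $k$ be a field. If $f\in\bar k[[\ux]]$ is separable algebraic over $\Frac k[[\ux]]$, then $f\in k'[[\ux]]$ for a finite extension $k'$ of $k$.
\end{lemma}

\begin{proof}
Choose a polynomial $G$ over $k[[\ux]]$ with $G(f)=0$ and $G'(f)\ne0$. Let $g$ be the initial form of $G'(f)$, and let $m$ be its degree. We denote homogeneous components by subscripts. Let $k'$ be generated by the coefficients of $f_0,\dots,f_m$; it contains those of $g$. For $j>m$, Taylor's formula in degree $m+j$ gives
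$$gf_j=-G(f_0+\dots+f_{j-1})_{m+j}.$$
By induction, every $f_j$ has coefficients in $k'$.
\end{proof}

\begin{proposition}\label{upper}
If $R$ is a complete local domain of characteristic $p$ and dimension $d\ge1$, then $\wdim R^+\le2d-1$.
\end{proposition}

\begin{proof}
Write $R^+=P^+$ with $P=k[[\ux]]$, put $P':=\bar k[[\ux]]$, and embed $P^+$ in $P'^+$. Let $T\subseteq P^+$ be module-finite over $P$. Choose $\theta\in T$ generating the separable closure of $\Frac P$ in $\Frac T$, and let $G$ be its minimal polynomial over $\Frac P'$. The coefficients of $G$ lie in $P'$ and are separable algebraic over $\Frac P$. By Lemma \ref{coef}, they lie in some $k'[[\ux]]$ with $k'/k$ finite.

Put $T':=T[k']$ and $S:=T'\otimes_{k'[[\ux]]}P'$. Then $S$ is faithfully flat over $T'$, and it is finite and torsion-free over $P'$. Every element of $S\otimes_{P'}\Frac P'$ has a $q$-th power in the field $(\Frac P')[W]/(G)$. So $S_{\rm red}$ is a domain, to which Proposition \ref{perf} applies. The map $T'_\infty\to S_\infty$ is faithfully flat, and hence $\wdim T'_\infty\le2d-1$. Finally, $R^+$ is the directed union of the rings $T'_\infty$.
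\end{proof}

We turn to the lower bound. Let $d\ge2$, and put $A:=R^+$ and $\fm:=\fm_A$. Let $\check C$ be the extended \v Cech complex on a system of parameters. We write $H^i_\fm(Z):=H^i(\check C\otimes Z)$. Recall that $\check C\otimes\check C\simeq\check C$.

\begin{lemma}\label{top}
Let $M,N$ be $A$-modules. Suppose that $H^i_\fm(M)$ and $H^i_\fm(N)$ vanish for $i\le1$ and are killed by $\fm$ for $i<d$. Then $H^1_\fm(M\lt_AN)$ embeds in $\Tor^A_{2d-1}(H^d_\fm(M),H^d_\fm(N))$.
\end{lemma}

\begin{proof}
Put $X:=\check C\otimes M$ and $Y:=\check C\otimes N$. Truncation gives triangles
$$X'\to X\to H^d_\fm(M)[-d],\qquad Y'\to Y\to H^d_\fm(N)[-d],$$
where the cohomology of $X'$ and $Y'$ consists of $k_A$-vector spaces in degrees $\ge2$. By Lemma \ref{kos}, $\fd_Ak_A\le d$ and $k_A\lt_Ak_A\simeq k_A$. So the first triangle shows that $X\lt_Ak_A$ has cohomology only in degrees $\ge0$. It follows that $X\lt_AY'$ has cohomology only in degrees $\ge2$. The same is true of $X'\lt_AH^d_\fm(N)[-d]$, because $\fd_Ak_A\le d$. Hence both maps
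$$H^1(X\lt_AY)\to H^1(X\lt_AH^d_\fm(N)[-d])\to H^1(H^d_\fm(M)\lt_AH^d_\fm(N)[-2d])$$
are injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global} i)]
The upper bound is Proposition \ref{upper}. The ring $A=k[[x_1,\dots,x_d]]^+$ does not change if we replace $k$ by a finite extension. Fix an elliptic curve $E$ over $\mathbb F_p$. We may then assume that $E(k)$ contains a point $e\ne0$. If $k$ is not algebraic over $\mathbb F_p$, we take $e\notin E(\overline{\mathbb F}_p)$, so that $e$ has infinite order. Put
$$V:=E_k\times\mathbb P^{d-2}_k,\qquad\cH:=\cO_E(3[0])\boxtimes\cO(1),\qquad S:=\bigoplus_{j\ge0}H^0(V,\cH^j).$$
The completion of $S$ at its homogeneous maximal ideal is a normal domain, finite over $k[[x_1,\dots,x_d]]$. So we may assume that $R$ is this completion.

The fibres of $V\to E$ over $0$ and $e$ are disjoint. The cones over them define two primes of $R$ of dimension $d-1$. Let $\fp,\fp'$ be primes of $A$ lying over these. Then $\sqrt{\fp+\fp'}=\fm$, so $A/\fp\lt_AA/\fp'\simeq k_A$ by Lemma \ref{kos}. Since $A/\fp=(R/\fp\cap R)^+$, Lemma \ref{known} ii) gives $H^{d-1}_\fm(A/\fp)\simeq(\check C\otimes A/\fp)[d-1]$, and likewise for $\fp'$. Therefore
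$$H^{d-1}_\fm(A/\fp)\lt_AH^{d-1}_\fm(A/\fp')\simeq k_A[2d-2],$$
and $\wdim A\ge2d-2$.

Now let $e$ have infinite order. Let $\alpha$ be the pullback of $\cO_E([e]-[0])$ to $V$, and let $\cL$ be its pullback to $U:=\Spec A\setminus\{\fm\}$. Put
$$M:=\Gamma(U,\cL),\qquad N:=\Gamma(U,\cL^{-1}),$$
and let $MN$ be the image of $M\otimes_AN$ in $\Gamma(U,\cO)=A$. We claim that $MN=\fm$.

On an elliptic curve, the multiplication of sections of two line bundles of degree three is surjective \cite[Theorem 6]{Mu}. So
$$H^0(V,\cH\otimes\alpha^q)\otimes H^0(V,\cH\otimes\alpha^{-q})\to S_2$$
is surjective for all $q$. The pullback of $\cH$ to $U$ is canonically trivial. Hence every $s\in S_2$ is a sum of products of sections of $\cL^q$ and $\cL^{-q}$. Since $U$ is perfect, the $q$-th power maps $\cL^{\pm1}\to\cL^{\pm q}$ are additive bijections. Thus $s^{1/q}\in MN$. These roots generate $\fm$, so $\fm\subseteq MN$.

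If $MN=A$, then some product of an element of $M$ and an element of $N$ is a unit, so $\cL$ is trivial. Then $\alpha$ becomes trivial on the punctured spectrum of a normal module-finite extension of $R$. Taking norms, we find that its class in $\operatorname{Cl}(R)$ is torsion. But $\operatorname{Cl}(S)=\operatorname{Pic}(V)/\mathbb Z\cH$ injects into $\operatorname{Cl}(R)$, and $\alpha$ has infinite order in this group. This proves the claim.

We have $H^0_\fm(M)=H^1_\fm(M)=0$, and $H^{i+1}_\fm(M)=H^i(U,\cL)$ for $i\ge1$. For $a\in M$ and $b\in N$, multiplication by $ab$ on $\cL$ factors through $\cO_U$. Also, $H^i(U,\cO)=0$ for $0<i<d-1$ by Lemma \ref{known} ii). So $\fm=MN$ kills $H^i_\fm(M)$ for $i<d$. The same holds for $N$.

The restriction of $M\lt_AN$ to $U$ is $\cO_U$, so the sequence
$$M\otimes_AN\to A\to H^1_\fm(M\lt_AN)$$
is exact. The last module is therefore nonzero, and Lemma \ref{top} gives $\wdim A\ge2d-1$.
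\end{proof}

\section{Weak dimension of $R^+$ in characteristic zero}

We detect classes in $\Tor$ by mapping them to differential forms, as in the Hochschild--Kostant--Rosenberg theorem, and taking traces. The next lemma is a version of the classical fact that traces of regular differential forms are regular.

\begin{lemma}\label{trace}
Let $S$ be a normal Noetherian domain containing $\mathbb Q$. Let $\delta_1,\dots,\delta_n$ be derivations of $S$, extended to $\Frac S^+$. Then
$$\tr_S\bigl(a_0\det(\delta_ia_j)_{1\le i,j\le n}\bigr)\in S\qquad\text{for all }a_0,\dots,a_n\in S^+.$$
\end{lemma}

\begin{proof}
By localizing at the height one primes, we may assume that $S$ is a discrete valuation ring. Let $T$ be its integral closure in a finite extension containing the $a_j$. The closed fibre of $T$ is a product of truncated polynomial rings in one variable over finite extensions of $k_S$. As $\Char k_S=0$, it is generated by one element. So $T=S[z]$ for some $z$, by Nakayama's lemma.

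Let $G$ be the minimal polynomial of $z$. Differentiating $G(z)=0$ gives $\delta_iz\in G'(z)^{-1}T$. Writing each $a_j$ as a polynomial in $z$, we get $\delta_ia_j=b_{ij}+c_j\delta_iz$ with $b_{ij},c_j\in T$. The matrix $(c_j\delta_iz)$ has rank at most one. Hence $\det(\delta_ia_j)\in G'(z)^{-1}T$. By Euler's formula, the trace maps $G'(z)^{-1}T$ into $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global} ii)]
In all the stated cases we can write $R^+=D[[y_1,y_2]]^+$, where $D$ is a complete regular local domain of characteristic zero and dimension $d-2$. The field $\kappa:=\Frac D$ has infinite transcendence degree over $\mathbb Q$; for $d\ge3$ this holds because $D$ is uncountable.

Fix $n\geq1$. Choose algebraically independent $t_1,\dots,t_n\in D$ and derivations $\delta_i$ of $\kappa$ such that $(\delta_it_j)$ is the identity matrix. Let the $\delta_i$ act on $\kappa[[y_1,y_2]]$ through the coefficients. Define elements of $R^+$ by
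$$w_j:=\sqrt{y_1+jy_2}\quad(1\le j\le2n),\qquad f_j:=w_{2j-1}-t_jw_{2j}\quad(1\le j\le n).$$
The local ring
$$S:=\kappa[[y_1,y_2]][W_1,\dots,W_{2n}]/(W_j^2-y_1-jy_2:1\le j\le2n)$$
is free over $\kappa[[y_1,y_2]]$. It is regular in codimension one, because the elements $y_1+jy_2$ are pairwise nonassociate primes. So it is a normal domain. We embed $A:=R^+\otimes\mathbb Q$ in $S^+$ and identify $W_j$ with $w_j$. The derivations $\delta_i$ kill the $w_j$, so they preserve $S$.

Put $I:=(f_1,\dots,f_n)$. Then
\begin{equation}\label{det}
\det(\delta_if_j)=(-1)^nw_2w_4\cdots w_{2n}\notin IS,
\end{equation}
because $S/(IS+(y_1,y_2)S)=\kappa[W_2,W_4,\dots,W_{2n}]/(W_2^2,W_4^2,\dots,W_{2n}^2)$.

The modules $\Tor_i^A(A/IA,A/IA)$ are computed by the bar complex, with terms $A/IA\otimes A^{\otimes i}\otimes A/IA$ and tensor products over $\mathbb Q$. By Lemma \ref{trace} and the $S$-linearity of $\tr_S$, the rule
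$$\Theta(b[a_1|\cdots|a_n]b'):=\tr_S\bigl(bb'\det(\delta_ia_j)\bigr)\bmod IS$$
defines a map from the $n$-th term to $S/IS$. The determinant is a derivation in each $a_j$, so $\Theta$ kills boundaries. Since $A$ is commutative and $f_j\in I$, the element
$$\zeta:=\sum_{\sigma\in\mathfrak S_n}\operatorname{sgn}(\sigma)\,1[f_{\sigma(1)}|\cdots|f_{\sigma(n)}]1$$
is a cycle. By \eqref{det}, $\Theta(\zeta)=n!\det(\delta_if_j)\ne0$ in $S/IS$. So $\Tor_n^A(A/IA,A/IA)\ne0$. As $A$ is a localization of $R^+$, we get $\wdim R^+\ge n$ for all $n$.
\end{proof}

In mixed characteristic and dimension two we use perfectoid rings. We need the following facts, see \cite[\S2.1]{CS}, in particular Proposition 2.1.11 there, and \cite[\S\S7--8]{BS2}. Perfectoid rings are reduced. They are closed under $p$-completed tensor products, $p$-completed filtered colimits, and completion at a finitely generated ideal containing $p$. In each case the classical and the derived constructions agree. For a finitely generated ideal $J$ of a perfectoid ring $B$, there is a universal perfectoid $B$-algebra $B_J$ in which $J$ vanishes \cite[Corollary 7.3]{BS2}. By reducedness, it depends only on $\sqrt J$.

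\begin{lemma}\label{perfd}
Let $B$ be perfectoid and let $J=(f,g)$. Then $\Tor_i^B(B_J,L)=0$ for all $i>2$ and all $B/pB$-modules $L$.
\end{lemma}

\begin{proof}
By Andr\'e's flatness lemma \cite[Theorem 7.14]{BS2}, there is a $p$-completely faithfully flat perfectoid $B$-algebra $B'$ in which $f$ and $g$ have compatible $p$-power roots. By the universal property, $B'_J$ is the $p$-completion of $B_J\otimes_BB'$. Hence
$$\Tor_i^B(B_J,L)\otimes_BB'\cong\Tor_i^{B'}(B'_J,L\otimes_BB'),$$
and we may assume that $B=B'$.

Write $B=W(B^\flat)/(\xi)$, so that $B/pB=B^\flat/(\bar\xi)$. The roots of $f,g$ define $f^\flat,g^\flat\in B^\flat$. Put $D:=B^\flat/\sqrt{(f^\flat,g^\flat)}$, and let $\widehat D$ be its $\bar\xi$-adic completion. Since $D$ is reduced, this is also its derived completion. By \cite[Proposition 2.1.11(c)]{CS}, $B_J=W(\widehat D)/(\xi)$. Each of $\xi$ and $p$ is a nonzerodivisor on both Witt rings, so
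$$B_J\lt_BL\simeq W(\widehat D)\lt_{W(B^\flat)}L\simeq\widehat D\lt_{B^\flat}L\simeq D\lt_{B^\flat}L.$$
By Lemma \ref{kos}, $\fd_{B^\flat}D\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global} iii)]
Write $A:=R^+=P^+$, where $P=C[[y]]$ and $C$ is a Cohen ring. Put $\fa:=(p,y)$ and $P_0:=C^+[y^{1/p^\infty}]\subseteq A$. The ring $P_0$ is a directed union of two-dimensional regular rings $C'[y^{1/q}]$, with $C'$ a discrete valuation ring finite over $C$. So $\wdim P_0\le2$. Two-dimensional normal rings are Cohen--Macaulay, so $A$ is flat over each $C'[[y^{1/q}]]$, and hence over $P_0$. With $B:=A\otimes_{P_0}A$, we therefore have
\begin{equation}\label{diag}
M\lt_AN\simeq(M\lt_{P_0}N)\lt_BA
\end{equation}
for all $A$-modules $M,N$.

We claim that $\Tor_i^B(A,L)=0$ for $i>2$ if every element of $L$ is killed by a power of $\fa$. We may assume that $\fa L=0$. The $p$-completions of $P_0$ and $A$ are perfectoid \cite[\S3]{BIM}. So are the $\fa$-adic completions $\widehat A$ and $\widehat B$.

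For a module-finite $P$-subalgebra $T\subseteq A$, let $J_T\subseteq\widehat B$ be generated by the elements $t\otimes1-1\otimes t$ with $t\in T$. The two maps $P\to\widehat B$ agree, by continuity, so $J_T$ is extended from $T\otimes_PT$. This ring is a finite product of Noetherian local rings of dimension at most two. Hence $J_T$ is generated by two elements up to radical. Put $A':=\varinjlim_T\widehat B_{J_T}$. By Lemma \ref{perfd}, $\Tor_i^{\widehat B}(A',L)=0$ for $i>2$.

The $\fa$-adic completion of $A'$ is the universal $\fa$-complete perfectoid $\widehat B$-algebra in which $\ker(B\to A)$ vanishes. So it equals $\widehat A$. All these completions agree with the derived ones; for $A$ and $B$ this holds because $p,y$ is a regular sequence. Thus
$$A\lt_BL\simeq\widehat A\lt_{\widehat B}L\simeq A'\lt_{\widehat B}L,$$
which proves the claim.

Let $\check C$ be the extended \v Cech complex on $p,y$, and put $Z:=M\lt_AN$. The homology of $\check C\otimes(M\lt_{P_0}N)$ is $\fa$-torsion and vanishes above degree $2$. By \eqref{diag} and the claim, $H_i(\check C\otimes Z)=0$ for $i>4$. The rings $A[1/p]$ and $A[1/y]$ are directed unions of Dedekind domains. So $Z[1/p]$, $Z[1/y]$ and $Z[1/py]$ have no homology above degree $1$. It follows that $H_i(Z)=0$ for $i>4$.
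\end{proof}

\section{Global dimension of $R^+$}

A family $(e_\lambda)$ of idempotents is \emph{independent} if $\prod_{\lambda\in\sigma}e_\lambda\prod_{\mu\in\tau}(1-e_\mu)\ne0$ for all disjoint finite sets $\sigma,\tau$. The next lemma is due to Osofsky \cite{O2}. We include a short proof.

\begin{lemma}\label{idem}
Let $(e_\lambda)_{\lambda\in X}$ be independent idempotents of a ring $B$, and let $I_X$ be the ideal that they generate. If $|X|=\aleph_n$, then $\pd_B(B/I_X)\ge n+1$.
\end{lemma}

\begin{proof}
The ideal $I_X$ is not finitely generated, so $B/I_X$ is not projective. This settles the case $n=0$. Let $n\ge1$, and suppose that $m:=\pd_B(B/I_X)$ is finite.

The complex $G^X:=\bigotimes_{\lambda\in X}(Be_\lambda\to B)$ is a projective resolution of $B/I_X$. So there is a map $s:G^X_m\to G^X_{m+1}$ with $\partial s\partial=\partial$. A countable closure process gives $Y\subseteq X$ with $|Y|=\aleph_{n-1}$ and $s(G^Y_m)\subseteq G^Y_{m+1}$. Then $1-\partial s$, followed by the projection onto $G^Y_m$, induces a left inverse of $\coker\partial^Y_{m+1}\to\coker\partial^X_{m+1}$. Hence $\Ext^m_B(B/I_X,N)\to\Ext^m_B(B/I_Y,N)$ is surjective for all $N$.

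Choose $\mu\in X\setminus Y$ and put $B':=B/(1-e_\mu)$. If $N$ is a $B'$-module, then $e_\mu$ acts on the source both as $0$ and as $1$. So the target vanishes, and $\pd_{B'}(B'/I_YB')\le m-1$. The family $(e_\lambda)_{\lambda\in Y}$ is independent in $B'$. By induction, $m-1\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global} iv)]
Write $A:=R^+=P^+$ with $P=D[[y,z_3,\dots,z_d]]$, where $D$ is $k[[\pi]]$, or a Cohen ring with $\pi=p$. Then $|\pi^4D|=|R|$. For $\lambda\in\pi^4D$, choose $w_\lambda\in\Frac A$ with
$$w_\lambda^2-w_\lambda=\frac{\pi}{y+\lambda}.$$
This equation defines a quadratic extension of $\Frac P$ that is ramified at the prime $y+\lambda$. Its discriminant is $(y+\lambda+4\pi)/(y+\lambda)$, and $4\pi$ is either zero or outside $\pi^4D$. So the extension is unramified at $y+\mu$ for all other $\mu\in\pi^4D$. Consequently, any $r$ of the $w_\lambda$ generate an extension of degree $2^r$, and
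$$P_{(\pi)}[w_{\lambda_1},\dots,w_{\lambda_r}]/(\pi)\cong\Frac(P/\pi P)[W_1,\dots,W_r]/(W_i^2-W_i:1\le i\le r).$$
By lying over, the $w_\lambda$ give independent idempotents of $B:=(A/\sqrt{\pi A})\otimes_PP_{(\pi)}$. If $|R|\ge\aleph_n$, Lemma \ref{idem} shows that $\gd B\ge n+1$.

The ideal $\sqrt{\pi A}=\bigcup_j\pi^{1/j}A$ is flat and equal to its square. So $B\lt_AN\simeq N$ for every $B$-module $N$, whence $\pd_BN\le\pd_AN$. Thus $\gd A\ge n+1$. The last assertion follows from this and Lemma \ref{basic} iii), since $|A|=|R|$.
\end{proof}

Corollary \ref{cor} follows from parts i), ii) and iv) of Theorem \ref{global}.

\begin{remark}
The ring $\mathbb F_p[[x,y]]^+$ has finite global dimension if and only if $2^{\aleph_0}<\aleph_\omega$, and this condition is independent of ZFC. In \cite[Theorem 1.1]{As2}, finiteness of projective dimensions over $R^+$ is stated under a bound on $|k|$. Theorem \ref{global} iv) shows that the cardinal to be bounded is $|R|=|k|^{\aleph_0}$.
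\end{remark}

\section{Some questions}

Theorem \ref{main} ii) does not determine the flat dimension of the residue field. In particular, it does not decide whether the projective dimension is finite when $|R|<\aleph_\omega$.

\begin{question}
Let $R$ be a complete local domain of equicharacteristic zero. Is $\fd_{R^+}(R^+/\fm_{R^+})$ finite?
\end{question}

Theorem \ref{global} decides whether $\wdim R^+$ is finite in all cases but one.

\begin{question}
Let $k$ have finite transcendence degree over $\mathbb Q$. Does $k[[x,y]]^+$ have finite weak dimension?
\end{question}

In two of the finite cases we have obtained only bounds.

\begin{question}
Is $\wdim\mathbb F_p[[x_1,\dots,x_d]]^+$ equal to $2d-2$ or to $2d-1$ when $d\ge2$? What is $\wdim R^+$ when $R$ is complete of mixed characteristic and dimension two?
\end{question}

\end{document}
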